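\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The large deviations of an arbitrary additive function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tails of every real additive function on the integers up to
$x$, from the edge of the bulk to the maximal order, in terms of its values on
the prime powers. Nothing is assumed about the size, sign or regularity of
these values. Our upper and lower bounds differ by a factor $1+\varepsilon$ in
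the deviation and a bounded factor in the probability. We also show that, after
two explicit corrections, Kac's model predicts the tails of all additive
functions up to absolute constants, and we find the order of the central
$L^q$ norms uniformly in $q$.
\end{abstract}

\subjclass[2020]{Primary: 11N64, Secondary: 11N60, 11K65, 60F10}

\maketitle

\section{Introduction.}

Let $f$ be a real additive function and $x\ge2$ an integer. Write
$\nu(\ldots)$ for the proportion of $n\le x$ having a given property. The model
of Kac and Kubilius \cite{Kac, Kubilius} replaces a random integer $n\le x$ by
\begin{equation}\label{model}
 M=\prod_{p\le x}p^{Z_p},\qquad
 \PP(Z_p=k)=\Big(1-\frac1p\Big)\frac1{p^k}\quad(k\ge0),
\end{equation}
with independent exponents $Z_p$, so that $f(M)$ is a sum of independent random
variables.

Precise results on the large values of $f$ have required strong hypotheses.
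Put $\mu=\sum_{p\le x}f(p)/p$ and $\sigma^2=\sum_{p\le x}f(p)^2(1-1/p)/p$. For
various classes of functions bounded on the primes,
$\nu(f(n)>\mu+\Delta\sigma)$ is known asymptotically when $\Delta=o(\sigma)$
(see \cite{Kubilius, Halasz, Maciulis}). If the values $f(p)$ have a limiting
distribution one can reach $\Delta\asymp\sigma$ (see \cite{Rad1, Rad2, MZ}).
This is the setting of Radziwi{\l}{\l}'s structure theorem \cite{Rad2}, which
relates the tails on the integers to the distribution on the primes. As
explained in \cite{Rad2}, the regularity hypothesis is hard to dispense with,
and larger deviations are understood mainly for $\omega(n)$ (see
\cite{Hensley, HT}).

For general $f$, Ruzsa \cite{RuzsaMoments} proved that
\begin{equation}\label{ruzsa}
 \nu(|f(n)-b|>3T)\ll\PP(|f(M)-b|>T).
\end{equation}
This cannot be reversed, since the model allows too many large prime factors.
The order of the variance was found by Ruzsa \cite{RuzsaVariance}, and that of
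any fixed moment by Hildebrand \cite{Hildebrand} (see also Elliott
\cite{Elliott}). The constants there depend on the exponent, so these results
do not determine the tails.

In this paper we determine the tails of every additive function at every scale.
For large deviations, this answers Elliott's question of how much the behavior
of $f$ on the integers says about its behavior on the primes (see the
discussion in \cite[\S2]{Rad1}). All estimates are uniform in $f$, which may
depend on $x$. The letter $r$ denotes a prime power not exceeding $x$, and we
call $r$ a \emph{component} of $n$ if $r\,\|\,n$.

We first locate the bulk of the distribution.

\begin{definition}
A pair $(\lambda,B)$ with $\lambda\in\mathbb R$ and $B>0$ is \emph{admissible}
if $g:=f-\lambda\log$ satisfies
\begin{equation}\label{adm}
 \lambda^2+\sum_{p\le x}\frac{\min(B^2,g(p)^2)}p\le KB^2,
\end{equation}
where $K\ge2$ is the absolute constant of Lemma \ref{conc}. Given such a pair,
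put
\[
 A(y)=\sum_{\substack{p\le y\\|g(p)|\le B}}\frac{g(p)}p,\qquad
 a=\lambda\log x+A(x),\qquad \DD(T)=\nu(f(n)>a+T).
\]
\end{definition}

This places no restriction on $f$. If half of the values $f(n)$ lie in an
interval of length $2B$, then some pair $(\lambda,B)$ is admissible (Lemma
\ref{conc}). Conversely, admissibility implies that $f(n)=a+O(B)$ for a
positive proportion of $n\le x$ (Lemma \ref{typical}). Thus the tail begins at
$T\asymp B$.

For a function $w$ from the prime powers to $[-1,1]$, and for $q\ge0$, let
\[
 S(w;q)=\sum_{p\le x}\ \max_{r=p^k\le x}\
 |w(r)|\min\Big(1,\frac{|e^{qw(r)}-1|}r\Big).
\]
This is non-decreasing in $q$. For $T\ge B$ define
\[
 w_T(r)=\begin{cases}
 \min(1,g(r)/T)&\text{if } g(r)\ge T\dfrac{\log r}{\log x}
 \text{ or } -B\le g(r)<0,\\[2mm]
 0&\text{otherwise,}\end{cases}
\]
and let $q(T)\in(0,\infty]$ be the supremum of those $q$ for which
$S(w_T;q)<1$.

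\begin{theorem}\label{thm1}
Let $f$ be any real additive function, let $(\lambda,B)$ be admissible, and put
\[
 G(T)=e^{-q(T)}+\nu\big(\lambda\log(n/x)>T\big).
\]
Then for all $T\ge B$,
\[
 \DD(CT)\ll G(T)\qquad\text{and}\qquad G(CT)\ll\DD(T).
\]
Both $C$ and the implied constants are absolute.
\end{theorem}

The second term of $G(T)$ vanishes if $\lambda\ge0$. Otherwise it is the
proportion of integers below $xe^{-T/|\lambda|}$. There are no error terms, so
the theorem also tells us where the tail ends.

\medskip\noindent\textbf{Example.} Let $f(r)=(\log r/\log x)^\beta$ with
$0<\beta<1$ fixed. We may take $\lambda=0$ and $B\asymp1$. Fix a large $T$ and
put $u=T^{-1/(1-\beta)}$. Then $w_T$ is supported on $r\le x^u$, and
$S(w_T;q)\to\beta^{-1}\int_0^u(e^{qw}-1)\,dw$ as $x\to\infty$. Hence
$-\log\DD(T)\asymp T^{1/(1-\beta)}\log T$ for large $x$. The model
\eqref{model} would give an exponent $O(T\log T)$.\medskip

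The proof of Theorem \ref{thm1} shows that Kac's model has only two defects. It
does not see that $\log n$ is nearly constant. It also does not see that the
components with $|g(r)|<T\log r/\log x$ contribute at most $T$ in total. Let
$g_T$ be the additive function with $g_T(r)=g(r)$ when
$|g(r)|\ge T\log r/\log x$, and with value $0$ at all other prime powers.
Correcting the two defects gives a converse to \eqref{ruzsa}.

\begin{corollary}\label{kac}
For any real additive $f$ and any $T>0$ let
\begin{align*}
 D(T)&=\inf_b\ \nu(|f(n)-b|>T),\\
 D^*(T)&=\inf_{\lambda,b}\ \Big\{\PP(|g_T(M)-b|>T)
   +\nu\big(|\lambda|\log(x/n)>T\big)\Big\},
\end{align*}
where $g=f-\lambda\log$. Then $D(5T)\ll D^*(T)$ and $D^*(CT)\ll D(T)$, with
absolute constants.
\end{corollary}

We also obtain a two-sided Tur\'an--Kubilius inequality which is uniform in the
exponent. Let $\|F\|_q=(x^{-1}\sum_{n\le x}|F(n)|^q)^{1/q}$, and let $\bar f$
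be the mean of $f$ on $[1,x]$. Put
\[
 w_T^*(r)=\min(1,|g_T(r)|/T),\qquad T_q(g)=\inf\{T>0:S(w_T^*;q)<1\}.
\]

\begin{corollary}\label{moments}
For any real additive $f$ and all $2\le q\le\log x$,
\[
 \|f-\bar f\|_q\asymp\inf_\lambda\bigg\{q|\lambda|+T_q(g)
 +\Big(\sum_{r\le x}\frac{|g(r)|^q}r\Big)^{1/q}\bigg\},
 \qquad g=f-\lambda\log .
\]
The implied constants are absolute.
\end{corollary}

Larger exponents give nothing new, since $\|F\|_q\asymp\|F\|_\infty$ for
$q\ge\log x$.

Our second theorem replaces the constant $C$ of Theorem \ref{thm1} by
$1+\varepsilon$, at the price of a longer formula. Given $0<\eta<1$ and $T$,
call $r$ \emph{large} if $g(r)>\eta T$. Rankin's method, applied to the
integers $m\le y$ that are coprime to $d$, have no large component, and satisfy
$g(m)>V$, leads to the quantity
\[
 R_d(y;V)=\inf_{t\ge0,\ s\ge1}\ \frac{y^se^{-tV}}{\log(ey)}
 \prod_{\substack{p\le y\\p\nmid d}}
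 \bigg(1+\sum_{\substack{r=p^k\le y\\g(r)\le\eta T}}\frac{e^{tg(r)}}{r^s}\bigg).
\]
Define
\[
 H(T)=\frac1x\sum_v\sum_d R_d\Big(\frac vd;\ a+T-\lambda\log v-g(d)\Big).
\]
Here $v=x$ if $\lambda\ge0$, while $v$ runs over the numbers $x/2^j\ge1$,
$j\ge0$, if $\lambda<0$. The inner sum is over the integers $1\le d\le v$
having at most $6/\eta$ components, all of them large.

\begin{theorem}\label{thm2}
For every $0<\varepsilon<1$ there are constants $\eta>0$ and
$C_\varepsilon\ge1/\eta$, depending only on $\varepsilon$, with the following
property. For any real additive $f$, any admissible $(\lambda,B)$ and all
$T\ge C_\varepsilon B$,
\[
 \DD((1+\varepsilon)T)\ll_\varepsilon H(T)\ll_\varepsilon
 \DD((1-\varepsilon)T).
\]
\end{theorem}

So every large deviation is explained, to first order, by the size of $n$, a
bounded number of large components, and an exponential tilt of the remaining
ones. When the individual values $f(r)$ are small compared with $T$, a single
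term survives.

\begin{corollary}\label{bounded}
Let $T\ge C_\varepsilon(\sigma+\max_{r\le x}|f(r)|)>0$ and
\[
 H=\inf_{t\ge0,\ s\ge1}\ \frac{x^{s-1}e^{-t(\mu+T)}}{\log(ex)}
 \prod_{p\le x}\Big(1+\sum_{r=p^k\le x}\frac{e^{tf(r)}}{r^s}\Big).
\]
Then
\[
 \nu\big(f(n)>\mu+(1+\varepsilon)T\big)\ll_\varepsilon H\ll_\varepsilon
 \nu\big(f(n)>\mu+(1-\varepsilon)T\big).
\]
\end{corollary}

This covers every strongly additive function bounded on the primes, with no
regularity assumption and no upper limit on $\Delta=T/\sigma$. We do not obtain
asymptotic formulae: where the hypotheses of \cite{Rad1, Rad2} hold, the
results there are more precise.

\subsection{Outline of the proof}

The upper bounds come from exponential moments and the identity
$\log n=\sum_{r\|n}\log r$. The lower bounds are the main point.

Their arithmetic input is Lemma \ref{fill}. Any $m\le x^{1-\gamma}$ can be
completed to an integer near $x$, in many ways, by multiplying it by a bounded
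number of primes on which $g$ is small. It therefore suffices to make $g(M)$
large in the model while keeping $M\le x^{1-\gamma}$.

For Theorem \ref{thm1} we do this by inserting and deleting prime powers at
random. The threshold $T\log r/\log x$ keeps the inserted part small, and the
entropy cost is governed by $S(w_T;q)$. For Theorem \ref{thm2} we tilt the
model at the saddle point in both variables $t$ and $s$. We then mix in two
further measures, one to leave room for the completion and one to control the
variance.

For independent random variables, universal tail and moment estimates are due to
Hahn and Klass \cite{HK}, Lata{\l}a \cite{Latala}, and Hitczenko and
Montgomery-Smith \cite{HM}. From them we take the form of Theorem \ref{thm1}
and Corollary \ref{moments}, and the idea of treating large summands separately
before using an exponential bound. The role of $\lambda\log n$ goes back to
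Erd\H{o}s and Ruzsa, and the change of measure to Cram\'er.

\medskip\textbf{Notation.} Implied constants are absolute unless indicated. For
$1\le y\le x$ let $M_y=\prod_{p\le y}p^{Z_p}$. By Mertens' estimates,
\begin{equation}\label{mertens}
 \PP(M_y=m)\asymp\frac1{m\log(ey)}\quad(m\le y),\qquad
 \EE\log M_y\le\log y+O(1).
\end{equation}
A function defined on the prime powers $r\le x$ is extended additively, with
value $0$ at larger prime powers.

If $Q$ is a second law for $M_y$, we write $\Ent(Q)=\EE_Q\log(dQ/d\PP)$ for its
relative entropy. This is convex in $Q$, and is a sum over the primes when $Q$
is a product measure. Jensen's inequality, applied on an event $E$ and on its
complement, gives
\begin{equation}\label{entropy}
 Q(E)\log(1/\PP(E))\le\Ent(Q)+\log2.
\end{equation}

\section{Lemmata}

\begin{lemma}\label{conc}
There is an absolute constant $K\ge2$ such that, if $B>0$ and
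$\nu(|f(n)-b|\le B)\ge1/2$ for some $b$, then \eqref{adm} holds for some
$\lambda$.
\end{lemma}

\begin{proof}
Ruzsa \cite{RuzsaConc} proved that, uniformly for real additive $h$,
\[
 \sup_b\nu(b\le h(n)<b+1)\ll\bigg(\min_\lambda\Big\{\lambda^2+
 \sum_{p\le x}\frac{\min(1,(h(p)-\lambda\log p)^2)}p\Big\}\bigg)^{-1/2}.
\]
For $h=f/B$ the left-hand side is at least $1/6$.
\end{proof}

Given an admissible pair, call $r$ \emph{good} if $|g(r)|\le B$, and \emph{bad}
otherwise. The reciprocals of the higher prime powers have a bounded sum, so
\eqref{adm} gives
\begin{equation}\label{adm2}
 |\lambda|\ll B,\qquad\sum_{r\text{ bad}}\frac1r\ll1,\qquad
 \sum_r\frac{\min(J^2,g(r)^2)}r\ll J^2\quad(J\ge B).
\end{equation}

The next two lemmas are known. The first is a standard use of Chebyshev's
identity, and the second is \eqref{ruzsa}. We include the short proofs.

\begin{lemma}\label{cheb}
Let $\mathcal N$ be the set of integers whose components all lie in a given set
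$\mathcal R$. Let $h$ be additive with $h(r)\le J$ on $\mathcal R$, where
$J\ge0$. Then for $1\le y\le x$ and all real $V$,
\[
 \#\{n\in\mathcal N:n\le y,\ h(n)>V+J\}\ll\frac y{\log(ey)}
 \sum_{\substack{m\in\mathcal N,\ m\le y\\h(m)>V}}\frac1m.
\]
\end{lemma}

\begin{proof}
Sum the inequality $\log(ey)\le y/n+\sum_{r\|n}\log r$ over the integers
counted on the left. If $r\,\|\,n$, then $m=n/r$ lies in $\mathcal N$ and
$h(m)>V$. For each $m$ we have $\sum_{r\le y/m}\log r\ll y/m$.
\end{proof}

\begin{lemma}\label{transfer}
For additive $h$, real $b$ and $u>0$,
\[ \nu(|h(n)-b|>3u)\ll\PP(|h(M)-b|>u). \]
\end{lemma}

\begin{proof}
Call the probability on the right $\rho$, and let $L$ be the sum of $1/r$ over
the $r$ with $|h(r)|>2u$. Let $Y_p=h(p^{Z_p})$, and let $Y_p'$ be independent
copies. Since $\PP(Y_p'=0)\ge1/2$, L\'evy's inequality for symmetric variables
gives
\[
 1-e^{-L/4}\le\PP\big(\max_p|Y_p-Y_p'|>2u\big)
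 \le2\,\PP\Big(\Big|\sum_p(Y_p-Y_p')\Big|>2u\Big)\le4\rho .
\]
So the integers having a component with $|h(r)|>2u$ have frequency at most
$\min(1,L)\ll\rho$. For the other integers, apply Lemma \ref{cheb} to $\pm h$
with $J=2u$, and use \eqref{mertens}.
\end{proof}

In the next two lemmas an admissible pair is fixed. They are in the spirit of
the lower bound for the small sieve due to Erd\H{o}s and Ruzsa \cite{ER}.

\begin{lemma}\label{fill}
Let $0<\gamma\le1/4$, $d\ge1$ and $(2+\omega(d))^{C(\gamma)}\le y\le x$, with
$C(\gamma)$ sufficiently large. Let $\mathcal M$ be any set of integers in
$[1,y^{1-\gamma}]$. Then
\[
 \gg_\gamma\frac y{\log y}\sum_{m\in\mathcal M}\frac1m
\]
integers in $(y/2,y]$ have the form $m\ell$, where $m\in\mathcal M$ and $\ell$
is a product of $O_\gamma(1)$ distinct good primes not dividing $md$. For these
integers $g(m\ell)=g(m)+O_\gamma(B)$.
\end{lemma}

\begin{proof}
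Let $\kappa>0$ be a small absolute constant. The intervals $(z,z^4]$ with
$z=y^{\gamma4^{-j}}$, $1\le j\le\lceil K/\kappa\rceil$, are disjoint. By
\eqref{adm} we can fix one in which the bad primes have reciprocal sum at most
$\kappa$.

Fix $m\in\mathcal M$ and put $Y=y/m\ge z^4$. Call a prime in $(z,z^4]$
\emph{usable} if it is good and does not divide $md$. The unusable primes in
this interval have reciprocal sum at most
$\kappa+(\omega(d)+O_\gamma(1))/z\le2\kappa$.

Starting from $Y$, divide repeatedly by a usable prime in $(z,z^2]$ until the
quotient $Y'$ lies in $(z^3,z^5]$. There are $O_\gamma(1)$ steps, and at each
step the available primes have reciprocal sum at least $1/2$. Hence the sum of
$Y'$ over all possible sequences of choices is $\gg_\gamma Y$.

Given $Y'$, there are $\gg Y'/\log z$ pairs of primes with
\[ (Y')^{2/5}<p_1\le(Y')^{3/5},\qquad Y'/2<p_1p_2\le Y'. \]
Both primes lie in $(z,z^4]$. Any one prime $p$ occurs in $\ll Y'/(p\log z)$
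pairs, so $\ll\kappa Y'/\log z$ pairs contain an unusable prime. If $\kappa$ is
small, $\gg Y'/\log z$ pairs remain.

We have found $\gg_\gamma Y/\log y$ sequences of usable primes with product
$\ell\in(Y/2,Y]$. Each product comes from $O_\gamma(1)$ sequences, and only
$O(Y/z)$ products fail to be squarefree. Now sum over $m$. An integer $n\le y$
has $O_\gamma(1)$ divisors composed of primes exceeding $z$, so it is counted
$O_\gamma(1)$ times.
\end{proof}

We shall use the following remark twice. Suppose that
$\sum_{r\in\mathcal R}1/r\le L$, and that $\mathcal M'$ is obtained by deleting
from each element of $\mathcal M$ its components in $\mathcal R$. Then
\begin{equation}\label{strip}
 \sum_{m\in\mathcal M}\frac1m\le\prod_{r\in\mathcal R}\Big(1+\frac1r\Big)
 \sum_{m\in\mathcal M'}\frac1m\le e^L\sum_{m\in\mathcal M'}\frac1m .
\end{equation}

\begin{lemma}\label{typical}
Let $1\le y\le x$ and $d\ge1$, and allow constants to depend on $\omega(d)$.
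Call $m$ \emph{typical} if $(m,d)=1$, all components of $m$ are good, and
$|g(m)-A(y)|\le C'B$, with $C'$ sufficiently large. Then
\begin{enumerate}
\item[(a)] the typical $m\le y^{1/2}$ have reciprocal sum $\gg\log(ey)$;
\item[(b)] there are $\gg y$ typical integers with $y\ll m\le y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(r)=g(r)$ if $r\le y$ is good and coprime to $d$, and let $h(r)=0$
otherwise. By \eqref{adm2}, $h(M_y)$ has mean $A(y)+O(B)$ and variance
$O(B^2)$. Also $\PP(M_y\le y^{1/2})\gg1$. By Chebyshev's inequality, with
probability $\gg1$ we have both $M_y\le y^{1/2}$ and $h(M_y)=A(y)+O(B)$.
Deleting the components that are bad or not coprime to $d$ leaves $h$
unchanged. So (a) follows from \eqref{mertens} and \eqref{strip}.

For large $y$, part (b) follows from (a) and Lemma \ref{fill}, after enlarging
$C'$. For bounded $y$ take $m=1$.
\end{proof}

The last two lemmas concern the model alone.

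\begin{lemma}\label{chernoff}
Suppose that $|w(r)|\le1$, $q>0$ and $S(w;q)<1$. Put $b=\sum_{p\le x}w(p)/p$.
Then
\[
 \sum_{w(r)=1}\frac1r\le\frac2{e^q-1},\qquad
 \EE\exp\Big(\frac q4\big(w(M)-b\big)\Big)\ll e^{3q/4}.
\]
In particular $\PP(w(M)>b+7)\ll e^{-q}$.
\end{lemma}

\begin{proof}
For each $p$ consider the least power $r$ of $p$ with $w(r)=1$, if there is
one. The corresponding numbers $\min(1,(e^q-1)/r)$ have sum less than $1$.
Including the higher powers at most doubles the sum of $1/r$. This proves the
first claim.

Call $r$ \emph{saturated} if $e^{qw(r)}-1\ge r$. The saturated components of
$M$ contribute at most $S(w;q)<1$ to $w(M)$. Let $w'$ vanish on saturated prime
powers and agree with $w$ elsewhere. Then $\sum_pw'(p)/p\le b$. With $s=q/4$ we
have
\[
 \log\EE e^{sw'(M)}\le\sum_{r=p^k\le x}\Big(1-\frac1p\Big)\frac{e^{sw'(r)}-1}r .
\]
The terms with $k\ge2$ contribute at most $O(1)$, since
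$e^{sw'(r)}\le(r+1)^{1/4}$. By the inequality $e^u-1\le u+u(e^u-1)$, the terms
with $k=1$ contribute at most $sb+s\sum_pp^{-2}+sS(w;q)\le sb+2s$. Since
$w(M)\le w'(M)+1$, the second claim follows.
\end{proof}

\begin{lemma}\label{rankin}
Let $0<\beta<1/4$, and let $y\le x$ be sufficiently large in terms of $\beta$.
Let $h$ be additive and zero on the prime powers exceeding $y$, with
$|h(r)|\le1$ and $\sum_rh(r)^2/r\ll1$. Put $\bar h=\EE h(M_y)$ and
\[
 \Lambda(t,\alpha)=\log\EE\big(e^{th(M_y)}M_y^{-\alpha}\big),\qquad
 I(V)=\sup_{t,\alpha\ge0}\{tV-\alpha\log y-\Lambda(t,\alpha)\}.
\]
Then for every real $V$,
\[
 \PP\Big(M_y\le y^{1-\beta/6},\ \
 h(M_y)\ge V-3\beta(V-\bar h)^+-O_\beta(1)\Big)\gg_\beta e^{-I(V)}.
\]
\end{lemma}

\begin{proof}
Write $I=I(V)\ge0$ and $\tau=V-\bar h$. We may suppose that $I<\infty$. With
probability $\gg1$ we have $M_y\le y^{1/2}$ and $h(M_y)=\bar h+O(1)$. So we may
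also suppose that $\tau$ is large in terms of $\beta$.

\emph{The saddle point.} Let
$\Phi(t,\alpha)=t(V-\beta\tau)-\alpha\log y-\Lambda(t,\alpha)$. We have
$\Phi(0,0)=0$, $\Phi\le I-\beta\tau t$ and $\Lambda\ge\log\PP(M_y=1)$. Hence
$\Phi$ attains its maximum on the quadrant $t,\alpha\ge0$, at a point with
$t\le I/(\beta\tau)$. Fix this point, and let $Q$ be the product measure with
density $e^{th(M_y)-\Lambda}M_y^{-\alpha}$. Both partial derivatives of $\Phi$
are non-positive there, and each vanishes unless its variable is zero.
Therefore
\[
 \EE_Qh(M_y)\ge\bar h+(1-\beta)\tau,\qquad\EE_Q\log M_y\le\log y,\qquad
 \Ent(Q)=\Phi\le I.
\]
Let $P_p$ and $Q_p$ be the laws of $p^{Z_p}$ under $\PP$ and $Q$. Since
$P_p(1)\ge1/2$, we have $Q_p(p^k)\le2e^{th(p^k)}P_p(p^k)$ for all $k\ge0$.

\emph{Two further measures.} Let $P_p^0=P_p$ for $p\le y^{1/10}$, and let
$P^0_p$ be the point mass at $1$ for larger $p$. The product $P^0$ has entropy
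$O(1)$. Under $P^0$ the mean of $h(M_y)$ is $\bar h+O(1)$, and that of
$\log M_y$ is at most $\frac1{10}\log y+O(1)$.

For $r=p^k$ put $e_r=(Q_p(r)-P_p(r))^+$ if $h(r)>0$, and $e_r=0$ otherwise. Let
$W=\sum_rh(r)e_r\ge0$. Define $P_p^+$ from $P_p$ by moving mass $e_r/2$ from
$1$ to $r$, for each power $r$ of $p$. This is possible because
$E_p:=\sum_ke_{p^k}\le1$. Under the product $P^+$ the mean of $h(M_y)$ is
$\bar h+W/2$, and that of $\log M_y$ is at most $\frac32\log y+O(1)$.

We claim that $\Ent(P^+)\le I$. With $\phi(u)=u\log u-u+1\ge0$ we have
\[ \Ent(Q_p)=\sum_{k\ge0}P_p(p^k)\,\phi\big(Q_p(p^k)/P_p(p^k)\big). \]
In the same formula for $P_p^+$, each term with $k\ge1$ is at most half as
large, by convexity. The term $k=0$ is at most $E_p^2/2\le\Ent(Q_p)/4$, by
$\phi(1-u)\le u^2$ and Pinsker's inequality. This proves the claim.

\emph{The mixture.} Let $Q'$ be the product of the measures
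\[ Q'_p=(1-2\beta)Q_p+\beta P_p^0+\beta P_p^+ . \]
By the above,
\begin{gather*}
 \EE_{Q'}\log M_y\le(1-\beta/3)\log y,\qquad\Ent(Q')\le(1-\beta)I+O(1),\\
 \EE_{Q'}h(M_y)\ge V-3\beta\tau+\beta W/2-O(1).
\end{gather*}
Since $Q'_p(r)\le2P_p(r)+e_r$, the variance of $h(M_y)$ under $Q'$ is
$O(1+W)$. Next, $Q_p'/P_p\le2e^t$, and $u\log^2u\ll(1+\log^+u)\phi(u)$ for all
$u\ge0$. So the variance of $\log(dQ'/d\PP)$ under $Q'$ is
\[
 \ll(1+t)\Ent(Q')\ll(I+1)+\frac{(I+1)^2}{\beta\tau}.
\]

By Markov's inequality, $Q'(M_y\le y^{1-\beta/6})\ge\beta/6$. By Chebyshev's
inequality, outside an event of $Q'$-probability at most $\beta/12$ we have
\[
 h(M_y)\ge V-3\beta\tau+\beta W/2-O_\beta(\sqrt{1+W})
 \ge V-3\beta\tau-O_\beta(1),
\]
and also $\log(dQ'/d\PP)\le I+O_\beta(1)$, because $\tau$ is large. The event
on which all three conditions hold has $Q'$-probability at least $\beta/12$.
Its $\PP$-probability is therefore $\gg_\beta e^{-I}$.
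\end{proof}

\section{Proof of the theorems}

We treat the two inequalities of Theorem \ref{thm1} in turn, then Theorem
\ref{thm2}, and finally the corollaries.

\subsection{The range $T\ge B$: from the primes to the integers}

\begin{proof}[Proof that $\DD(CT)\ll G(T)$]
Let $0<q<q(T)$, $w=w_T$ and $b=\sum_pw(p)/p$. For a good prime we have
$Tw(p)=g(p)$, unless $0\le g(p)<T\log p/\log x$. The bad primes contribute
$O(1)$ to $b$. Hence $Tb=A(x)+O(T)$.

Discard the integers with $\lambda\log(n/x)>T$, those having a component with
$w(r)=1$, and those with $w(n)>b+8$. By Lemma \ref{chernoff} and Lemma
\ref{cheb}, the last two sets have frequency $O(e^{-q})$. Each component of a
remaining integer satisfies $g(r)\le Tw(r)+T\log r/\log x$. Thus
\[
 f(n)-a=\lambda\log(n/x)+g(n)-A(x)\le T+T(b+9)-A(x)\le CT.
\]
Letting $q\to q(T)$ gives the result.
\end{proof}

\subsection{The range $T\ge B$: from the integers to the primes}

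\begin{proposition}\label{inverse}
There are absolute constants $C_0,\delta_0>0$ with the following property.
Suppose that $(\lambda,B)$ is admissible, $T\ge B$, $0<\delta\le\delta_0$ and
$\DD(T)\le\delta$. Then for every $U\ge C_0T$,
\begin{enumerate}
\item[(i)] $\nu(\lambda\log(n/x)>U)\le C_0\delta$;
\item[(ii)] $A(y)\ge A(x)-C_0T$ for $y_1\le y\le x$, where either $y_1=1$ or
$2\le y_1\le x^{C_0\delta}$;
\item[(iii)] $\sum_{g(r)>U}1/r\le C_0\delta$;
\item[(iv)] $S(w_U;q)<1/2$ for $q=\log(1/(C_0\delta))$.
\end{enumerate}
\end{proposition}

This completes the proof of Theorem \ref{thm1}. Indeed, $G\le2$, so we may
assume that $\DD(T)<\delta_0$. For $C\ge C_0$, parts (i) and (iv) give
$G(CT)\le2C_0\delta$, and we let $\delta$ decrease to $\DD(T)$.

\begin{proof}
By scaling we take $T=1$, so that $B\le1$. The constant $\delta_0$ is chosen
last.

If $x$ is bounded and $\delta_0<1/x$, then $f(n)\le a+1$ for all $n\le x$.
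Since $a$ and $\lambda\log x$ are $O(1)$, the values $g(r)$ are bounded above,
and $S(w_U;q)\le\sum_r|w_U(r)|\ll1/U$. All four claims follow. So let $x$ be
large.

For a sufficiently large constant $C_1$ put
\[ E=\{m\le x^{3/4}:g(m)>A(x)+C_1\}. \]
Apply Lemma \ref{fill} with $y=x$, $\gamma=1/4$ and $\mathcal M=E$. The
integers it produces satisfy $f(n)>a+1$. Together with Lemma \ref{typical}(a),
this shows that
\begin{equation}\label{two}
 \PP(M\in E)\le C_1\delta,\qquad
 \PP\big(M\le x^{1/2},\ g(M)\ge A(x)-C_1\big)\ge c,
\end{equation}
for an absolute constant $0<c\le1$. Put $q_1=\log(1/(C_1\delta))$.

\medskip\noindent\textbf{Claim.} \emph{For every $J\ge1$ there is a constant
$U(J)$ such that the following holds for all $U\ge U(J)$ and
$2/c\le q\le q_1$. Let $\mathcal S$ be a set of powers of distinct primes, each
satisfying $U\log r/\log x\le g(r)\le J$ or $-1\le g(r)<0$. Then}
\begin{equation}\label{claim}
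 \sum_{r\in\mathcal S}|g(r)|\theta_r\le\frac U4,\qquad\text{where }
 \theta_r=\min\Big(1,\frac{|e^{qg(r)/U}-1|}r\Big).
\end{equation}

To prove this put $L=(9C_1+64/c)J$, $U(J)=16L/c$ and $t=q/U$. Suppose that
\eqref{claim} fails. Then there is a $\kappa<4L/U\le1/4$ with
$\kappa\sum_{\mathcal S}|g(r)|\theta_r=L$. Modify $M$, independently for each
$r=p^k\in\mathcal S$, as follows.
\begin{itemize}
\item If $g(r)>0$ and $Z_p=0$, change $Z_p$ to $k$ with probability
$\kappa\theta_r$.
\item If $g(r)<0$ and $Z_p=k$, change $Z_p$ to $0$ with probability
$\kappa r\theta_r=\kappa(1-e^{-t|g(r)|})$.
\end{itemize}
Call the result $M^*$ and its law $Q$. In both cases a change occurs at $r$
with probability $\rho_r=(1-1/p)\kappa\theta_r$, and it increases $g$ by
$|g(r)|$.

Thus $g(M^*)-g(M)$ has mean in $[L/2,L]$ and variance at most $JL$. It is at
least $L/4>2C_1$, except with probability at most $16J/L\le c/4$. The logarithm
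of the product of the inserted prime powers has mean at most
\[
 \sum_{g(r)>0}\rho_r\log r\le\frac{\log x}U\sum_{g(r)>0}\rho_rg(r)
 \le\frac LU\log x .
\]
So this product is at most $x^{1/4}$, except with probability at most
$4L/U\le c/4$. By the second part of \eqref{two}, $Q(E)\ge c/2$.

We now bound the entropy. At the prime $p$, mass $\rho_r$ has moved between the
values $1$ and $r$. The two ratios $Q_p/P_p$ are $1-\kappa\theta_r$ and
$1+\kappa r\theta_r$ in the first case, and $1+\kappa\theta_r$ and
$1-\kappa r\theta_r$ in the second. All of them lie between $e^{-t|g(r)|}$ and
$e^{t|g(r)|}$; for the first one use
$(1-\kappa\theta_r)^{-1}\le1+r\theta_r$. Hence
\[
 \Ent(Q_p)\le\sum(Q_p-P_p)\log(Q_p/P_p)\le2t|g(r)|\rho_r,
\]
and so $\Ent(Q)\le2tL\le cq/8$. Since $\PP(M\in E)\le e^{-q}$, inequality
\eqref{entropy} gives $cq/2\le cq/8+\log2$. This contradicts $q\ge2/c$, and the
Claim is proved.

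\medskip\emph{Proof of} (i). We may assume that $\lambda<0$. For
$x^{1/2}\le y\le x$ we have $A(y)=A(x)+O(1)$. By Lemma \ref{typical}(b), there
are then $\gg y$ integers $n\le y$ with $f(n)-a\ge|\lambda|\log(x/y)-O(1)$. Let
$C_2$ be a large constant, and let $U\ge2C_2$. If $|\lambda|\log x\le2C_2$, the
frequency in (i) is zero. Otherwise take $y=xe^{-C_2/|\lambda|}$. The integers
just found have $f(n)>a+1$, so $y/x\ll\delta$. The frequency in (i) is at most
$y/x$.

\medskip\emph{Proof of} (ii). Let $y_1=x^{C_1\delta}$ if this is at least $2$,
and let $y_1=1$ otherwise. In both cases $\sum_{y_1<p\le x}1/p\ll q_1$. It
suffices to show that
\begin{equation}\label{drift}
 \sum_{\substack{y_1<p\le x\\0<g(p)\le1}}\frac{g(p)}p\ll1 .
\end{equation}
The primes with $g(p)<U(1)\log p/\log x$ contribute $O(1)$. To the others apply
the Claim with $J=1$, $U=U(1)$ and $q=q_1$. Those with $\theta_p=1$ satisfy
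$\sum g(p)\ll1$. The rest have $\theta_p\gg q_1g(p)/p$, and so satisfy
$\sum g(p)^2/p\ll1/q_1$. Now \eqref{drift} follows from the Cauchy--Schwarz
inequality.

\medskip\emph{Proof of} (iii). Let $C_3\ge1$ be a large constant, and suppose
that $r\le x/y_1$ and $g(r)>C_3$. Apply Lemma \ref{typical}(b) with $y=x/r$ and
$d=r$. It gives $\gg x/r$ integers $n=rm$ with $x\ll n\le x$, and by
\eqref{drift} they satisfy
\[ f(n)-a\ge g(r)+A(x/r)-A(x)-O(1)>1 . \]
Different $r$ give different integers, because $r$ is the only bad component of
$n$. So these $r$ have reciprocal sum $O(\delta)$. By Chebyshev's estimate,
$\sum_{x/y_1<r\le x}1/r\ll\log y_1/\log x\ll\delta$. Hence
$\sum_{g(r)>C_3}1/r\le C_4\delta$ for an absolute constant $C_4$.

\medskip\emph{Proof of} (iv). Take $C_0\ge\max(C_1,C_3,U(C_3),5C_4)$. For each
$p$ choose a power $r$ at which the maximum in $S(w_U;q)$ is attained. Those
with $g(r)>C_3$ contribute at most $e^qC_4\delta\le1/5$. The other non-zero
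terms have $w_U(r)=g(r)/U$, and by the Claim with $J=C_3$ they contribute at
most $1/4$.
\end{proof}

\subsection{The range $T\ge C_\varepsilon B$}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\beta=\varepsilon/(12(C_0+2))$. We choose $\eta$ small in terms of
$\beta$, and then $C_\varepsilon$ large in terms of $\eta$. Put
$J=\eta T\ge B$. For a pair $(v,d)$ write
\[ y=v/d,\qquad V=a+T-\lambda\log v-g(d). \]
Let $\mathcal N_d$ be the set of integers coprime to $d$ with no large
component.

\medskip\emph{The upper bound for $\DD$.} If $m\le y$ and $g(m)>V$, then
$1\le(y/m)^{s-1}e^{t(g(m)-V)}$. Hence
\begin{equation}\label{rk}
 \frac y{\log(ey)}\sum_{\substack{m\in\mathcal N_d,\ m\le y\\g(m)>V}}\frac1m
 \le R_d(y;V).
\end{equation}
Suppose that $f(n)>a+(1+\varepsilon)T$. Write $n=dm$, where $d$ is the product
of the large components of $n$. If $\lambda<0$, choose $v$ with $v/2<n\le v$.
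In all cases $\lambda\log n\le\lambda\log v+O(B)$, so that
$g(m)>V+\varepsilon T-O(B)\ge V+J$. By Lemma \ref{cheb} and \eqref{rk}, the
number of such $n$ with $\omega(d)\le6/\eta$ is $O(xH(T))$.

If $n$ has more than $6/\eta$ large components, let $d$ instead be the product
of the $\lceil2/\eta\rceil$ smallest ones, and let $v=x$. Then $d\le x^{1/2}$
and $g(d)>2T$, so $V<A(x)-T=A(y)-T+O(B)$. By Lemma \ref{typical}(a) and
\eqref{rk}, $R_d(y;V)\gg_\eta x/d$. As $d$ has at most $x/d$ multiples up to
$x$, there are $O_\eta(xH(T))$ such integers $n$.

\medskip\emph{The lower bound for $\DD$.} Taking $t=0$ and $s=1$ shows that
$R_d(y;V)\ll y$. Large prime powers are bad, so $\sum_d1/d\ll1$ and
$H(T)\ll1$. We may therefore assume that $\DD(T)<\delta_0$. Take
$\DD(T)<\delta\le\delta_0$, and let $y_1$ be as in Proposition \ref{inverse}.
Let $y_2=(2+6/\eta)^{C'(\beta)}$, with $C'(\beta)$ so large that Lemma
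\ref{rankin}, and Lemma \ref{fill} with $\gamma=\beta/6$, apply for $y\ge y_2$.
We consider three ranges of $y$.

\smallskip\emph{Terms with $y<y_1$.} These occur only if $y_1\ge2$. By Lemma
\ref{cheb} with $h=0$, the number of integers up to $u$ with only large
components is $O(u/\log(eu))$. Together with $\sum_d1/d\ll1$ this gives
$\sum_{x/z<d\le x}1/d\ll\log z/\log x$ for all $z\ge2$. So the contribution to
$H(T)$ is
\[
 \ll\sum_{j\ge0}2^{-j}\,\frac{\log(2^jy_1)}{\log x}\ll\delta .
\]

\smallskip\emph{Terms with $y<y_2$.} If $V>2J\log y$, take $s=1+2tJ$ and let
$t\to\infty$. The Euler product stays bounded, since $e^{tJ}\le r^{2tJ}$. Hence
$R_d(y;V)=0$. Otherwise $V\le2\eta T\log y_2\le\varepsilon T/2$, as $\eta$ is
small, and then
\[ f(d)=a+T-V-\lambda\log y>a+(1-\varepsilon)T . \]
Each $d$ occurs for $O_\varepsilon(1)$ values of $v$, and
$R_d(y;V)\ll_\varepsilon1$. So the contribution to $H(T)$ is
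$\ll_\varepsilon\DD((1-\varepsilon)T)$.

\smallskip\emph{Terms with $y\ge\max(y_1,y_2)$.} Let $h(r)=g(r)$ if $r\le y$,
$(r,d)=1$ and $|g(r)|\le J$, and let $h(r)=0$ otherwise. By \eqref{adm2}, Lemma
\ref{rankin} applies to $h/J$ and $V/J$. Let $I$ be the resulting exponent. We
have $g(r)\le h(r)$ for every $r$ occurring in $R_d(y;V)$. Putting $s=1+\alpha$
and using Mertens' theorem, we find
\[ R_d(y;V)\ll ye^{-I}. \]
By Proposition \ref{inverse}(ii),
\[ \EE h(M_y)=A(y)+O(J)+O_\eta(B)\ge A(x)-(C_0+1)T . \]
Also $V\le A(x)+T$, because $\lambda\log(x/v)\le0$ and $g(d)\ge0$. Hence
\[ 3\beta\big(V-\EE h(M_y)\big)^+\le\varepsilon T/4 . \]
By Lemma \ref{rankin} and \eqref{mertens}, the integers $m\le y^{1-\beta/6}$
with $h(m)\ge V-\varepsilon T/4-O_\beta(J)$ have reciprocal sum
$\gg_\varepsilon e^{-I}\log y$.

Delete from these integers the components with $|g(r)|>J$ or $(r,d)>1$. By
\eqref{strip} this loses a factor $O_\varepsilon(1)$ in the reciprocal sum. It
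does not change $h$, and afterwards $g(m)=h(m)$. Lemma \ref{fill} now gives
$\gg_\varepsilon R_d(y;V)$ integers $m'\in\mathcal N_d\cap(y/2,y]$ with
$g(m')\ge V-\varepsilon T/2$. For $n=dm'$ we have $v/2<n\le v$ and
\[ f(n)\ge a+T-\varepsilon T/2-O(B)>a+(1-\varepsilon)T . \]
The integer $n$ determines both $v$ and $d$. So these terms also contribute
$\ll_\varepsilon\DD((1-\varepsilon)T)$.

Adding the three contributions and letting $\delta$ decrease to $\DD(T)$
completes the proof.
\end{proof}

\subsection{The corollaries}

Corollary \ref{bounded} is Theorem \ref{thm2} with $\lambda=0$ and
$B=\sigma+\max_r|f(r)|$. This pair is admissible, we have $a=\mu$, and there
are no large prime powers.

For the other two corollaries, note that if $(\lambda,B)$ is admissible for
$f$, then $(-\lambda,B)$ is admissible for $-f$, with $-a$ in place of $a$.
Suppose that $T\ge B$ and $\nu(|f(n)-a|>T)\le\delta$, where
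$0<\delta\le\delta_0$. Apply Proposition \ref{inverse} to $f$ and to $-f$, and
add. For all $U\ge C_0T$ we get
\begin{equation}\label{both}
\begin{gathered}
 \nu\big(|\lambda|\log(x/n)>U\big)\le2C_0\delta,\qquad
 \sum_{|g(r)|>U}\frac1r\le2C_0\delta,\\
 S\big(w_U^*;\log(1/(C_0\delta))\big)<1 .
\end{gathered}
\end{equation}
Note also that $S(w;q)\le S(w^*;q)$ whenever $|w|\le w^*$.

\begin{proof}[Proof of Corollary \ref{kac}]
For every $\lambda$ and every $n\le x$,
\begin{equation}\label{dec}
 |f(n)-\lambda\log x-g_T(n)|\le T+|\lambda|\log(x/n).
\end{equation}
So $D(5T)\ll D^*(T)$ follows from Lemma \ref{transfer}, applied to $g_T$.

Conversely, suppose that $\nu(|f(n)-b|>T)\le\delta$, where $\delta>0$ may be
assumed small. By Lemma \ref{conc} some pair $(\lambda,T)$ is admissible. By
Lemma \ref{typical}(b), a positive proportion of the integers have
$f(n)=a+O(T)$. Hence $b=a+O(T)$, and \eqref{both} holds as soon as $U/T$
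exceeds an absolute constant.

Let $w(r)$ be $g_{7U}(r)/U$ truncated to $[-1,1]$, so that $|w|\le w_U^*$.
Outside an event of probability $O(\delta)$ we have $g_{7U}(M)=Uw(M)$. Lemma
\ref{chernoff}, applied to $\pm w$, gives $\PP(|w(M)-b'|>7)\ll\delta$ with
$b'=\sum_pw(p)/p$. Therefore $D^*(7U)\ll\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Let $N=\|f-\bar f\|_q$. We may assume that $N>0$.

\emph{The lower bound for $N$.} Let $B$ be a large constant multiple of $N$. By
Markov's inequality and the argument just given, some pair $(\lambda,B)$ is
admissible and $\bar f=a+O(N)$. If $C_5$ is large, then for $T\ge T_0:=C_5N$,
\[
 \nu(|f(n)-a|>T)\le\nu(|f(n)-\bar f|>T/2)\le(2N/T)^q .
\]
Apply \eqref{both} with $T=T_0$, $\delta=(2/C_5)^q$ and $U=C_0T_0$. We may
assume that $8C_0\delta\le e^{-q}$. The third inequality gives $T_q(g)\le U$.
At least $xe^{-q}/2$ integers have $\log(x/n)\ge q$, so the first inequality
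gives $q|\lambda|\le U$.

For every $T\ge T_0$, the second inequality in \eqref{both} gives
\[ \sum_{|g(r)|>C_0T}\frac1r\le2C_0\,\nu(|f(n)-\bar f|>T/2). \]
Integrating against $qC_0^qT^{q-1}\,dT$, we obtain
\[ \sum_{|g(r)|>U}\frac{|g(r)|^q-U^q}r\le2C_0(2C_0N)^q . \]
Finally $\sum_r\min(U,|g(r)|)^q/r\ll U^q$, by \eqref{adm2} and $q\ge2$. Thus
all three terms in the corollary are $O(N)$.

\emph{The upper bound for $N$.} Fix any $\lambda$, and any $T$ with
$S(w_T^*;q)<1$. We have $\|\log(x/n)\|_q\ll q$, and $N\le2\|f-b\|_q$ for every
constant $b$. By \eqref{dec}, and by Lemma \ref{transfer} integrated over $u$,
\[
 N\ll q|\lambda|+T+\big(\EE|g_T(M)-Tb'|^q\big)^{1/q}
\]
for every $b'$. Let $w(r)$ be $g_T(r)/T$ truncated to $[-1,1]$, and take
$b'=\sum_pw(p)/p$. Since $|u|^q\le4^qe^{q|u|/4}$, Lemma \ref{chernoff} applied
to $\pm w$ gives $(\EE|w(M)-b'|^q)^{1/q}\ll1$.

It remains to treat $g_T(M)-Tw(M)$. Let $\mathcal R$ be the set of $r\le x$
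with $|g(r)|\ge T$, and let $k$ be the number of components of $M$ in
$\mathcal R$. Since $k\le e^{k-1}$,
\[
 |g_T(M)-Tw(M)|^q\le e^{q(k-1)}\sum_{r\in\mathcal R,\ r\|M}|g(r)|^q .
\]
By independence and the first claim of Lemma \ref{chernoff}, the expectation of
the right-hand side is at most
\[
 \exp\Big((e^q-1)\sum_{r\in\mathcal R}\frac1r\Big)
 \sum_{r\in\mathcal R}\frac{|g(r)|^q}r\le e^2\sum_{r\le x}\frac{|g(r)|^q}r .
\]
Taking the infimum over $T$ and $\lambda$ completes the proof.
\end{proof}

\end{document}
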